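# Absence of a flux-induced band in the 3-simplex fractal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isotropic tight-binding model on the 3-simplex fractal with a magnetic flux through its elementary triangles. Numerical renormalization has suggested that the flux creates a band of extended states near the centre of the spectrum. We prove that it does not. For every flux and every ratio of the two hopping integrals, the spectrum has zero Lebesgue measure, and the transmission tends to zero with system size at almost every energy. At the central energy itself, with equal hoppings, we solve the recursion in closed form. This gives the length and onset of the renormalization cycle at every flux with broken time reversal symmetry.

## I. Introduction

Finitely ramified fractals are among the few aperiodic lattices on which real space renormalization group (RSRG) equations are exact. Without a field, the recursions for the Sierpinski gasket and the 3-simplex (Hanoi) graph reduce to a quadratic map. The spectrum is then a Cantor set of measure zero together with isolated eigenvalues [1–3].

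A magnetic field destroys this reduction [4]. Chen and Guo [5] described the spectra of finite gaskets through a map of three variables, and determined the infinite-lattice spectrum for fluxes 0 and 1/2. At other fluxes, numerical work points to delocalization. Wang [6] found many extended states on the gasket. Chakrabarti [7] found a density of states on the 3-simplex that stays smooth around $E=0$ as the broadening is reduced to $10^{-10}$, and conjectured a continuous band there. Similar bands were later proposed for related networks [8,9]. Ref. [7] also observed that dyadic fluxes lead, at $E=0$, to a regular pattern of one- and two-cycles.

Here we settle both matters for the isotropic model of Ref. [7].

First, there is no band. Theorem 1 excludes any spectrum of positive measure, and hence any absolutely continuous spectrum, at every flux. The difficulty is that the recursion has an invariant circle of perfectly transmitting blocks which neither attracts nor repels at linear order.

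Second, the cycles come from angle doubling on this circle. Theorem 2 proves the observed pattern and shows that cycles of every length occur.

We follow Sabot [10] in treating decimation as a holomorphic self-map of a complex domain. The idea that persistent transport forces reflectionless behaviour comes from Kotani and Remling [11], although we do not use their theorems. Our last step is a form of Privalov's uniqueness argument. Standard facts on harmonic measure and Brownian motion can be found in Ref. [12].

Section II sets up the recursion. Section III proves the spectral theorem, Section IV treats transmission, Section V treats the cycles, and Section VI concludes.

## II. The model and its RSRG map

### A. Recursion relations

The block $V_0$ is a triangle. The block $V_{n+1}$ consists of three copies of $V_n$, joined in pairs by links between their corners. An infinite lattice is any increasing union of such blocks.

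The on-site potential is zero. The hopping is $T$ on the links, and $te^{i\theta}$ counterclockwise around each elementary triangle, where $\theta=2\pi f/3$ and $f=\Phi/\Phi_0$. We take $t,T>0$; other signs follow from $H\to-H$ and $\theta\to\theta+\pi$.

Let $H_n$ be the Hamiltonian of $V_n$, let $\Pi$ project on its three corners, and put $\tilde H_n=H_n-T\Pi$. Decimation onto the corners gives
$$H_n^{\rm eff}=\epsilon_n+t_n(e^{i\theta_n}P+e^{-i\theta_n}P^{-1}),$$
where $P$ is the cyclic shift. We work with the equivalent $3\times3$ matrix
$$Q_n=1+2T\,\Pi(\tilde H_n-E)^{-1}\Pi=\frac{H_n^{\rm eff}-E+T}{H_n^{\rm eff}-E-T}.\tag{1}$$
It has the form $d+w_+P+w_-P^{-1}$. Its eigenvalue on the eigenspace $P=e^{2\pi ik/3}$ is denoted $q_k^{(n)}$.

We have $\tilde H_{n+1}=\bigoplus\tilde H_n+TBB^\dagger$, where each column of $B$ is the sum of the two site vectors of a link. By the Woodbury identity, $Q_{n+1}$ is obtained by gluing three copies of $Q_n$, with the ends of each link identified, and eliminating the three junctions.

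Label each junction by the opposite outer corner. The corner block of the glued matrix is $d$, both mixed blocks are $Q_n^{\mathsf T}-d$, and the junction block is $Q_n^{\mathsf T}+d$. Hence
$$Q_{n+1}=d-(Q_n^{\mathsf T}-d)^2(Q_n^{\mathsf T}+d)^{-1}.\tag{2}$$
Writing $u_k$ for the sum of the two eigenvalues other than $q_k$, we get
$$q^{(n+1)}_{-k}=F_k(q^{(n)}),\qquad F_k(q)=\frac{3q_ku_k}{u_k+4q_k},\qquad \frac1{F_k}=\frac13\Big(\frac1{q_k}+\frac4{u_k}\Big).\tag{3}$$
The map $F$ commutes with scalings and permutations. Until Section V we ignore the order of the triple. A prime denotes the image under $F$.

Let $e_1=3d$, $e_2$, $e_3$ be the elementary symmetric functions of $q$, and put
$$J=\tfrac1{18}(e_1e_2-9e_3)=\tfrac1{18}\sum_k q_k(q_{k+1}-q_{k+2})^2 .$$
Let $\mathbb H$ be the upper half-plane. We need three properties.

**(a)** Each $q_k^{(n)}(E)$ is a real rational function mapping $\mathbb H$ into $\mathbb H$. This follows from (1).

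**(b)** Locally uniformly on $\mathbb H$, $q^{(n)}\to(m,m,m)$ with $m(E)\in\mathbb H$. Indeed, if one corner is held fixed, $\tilde H_n$ converges strongly and the other corners recede to infinity.

**(c)** $J(q^{(n)}(E))\not\equiv0$. At large real $E$ the $q_k$ are positive. They are not all equal, because the unique shortest path between two corners gives $w_\pm$ a nonzero leading term.

### B. The invariant curve

Put $W=w_+w_-$ and $z_\pm=d-w_\mp^2/w_\pm=x\pm iy$. Then
$$W=(d-x)^2+y^2,\quad e_2=3(d^2-W),\quad e_3=d^3-(d+2x)W,\quad J=xW.$$
Equivalently, $q_k=x+y\tan(\varphi-k\pi/3)$ and $d=x+y\tan3\varphi$.

Let $\nu_\pm=d(x\pm2iy)+xz_\pm$ and $\Delta=4d^3-(2d+x)W$. Up to the exchange of $+$ and $-$, Eq. (2) reads
$$d'=d\,\frac{4d^3-(4d+3x)W}{\Delta},\qquad w'_\pm=-\frac{w_\mp^2\nu_\mp}{\Delta}.\tag{4}$$
Substituting into the definition of $z_\pm'$ gives
$$z'_\pm=z_\pm+2x^2(d-z_\pm)/\nu_\pm .\tag{5}$$
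With $D=\nu_+\nu_-=x^2(d+x)^2+y^2(2d+x)^2$, it follows that
$$x+x'=\frac{4xd\,[x^2(d+x)+y^2(2d+x)]}{D},\qquad y-y'=\frac{4x^2d^2y}{D},\tag{6}$$
$$(x+x')^2+(y-y')^2=4(x^2+y^2)(1-y'/y).\tag{7}$$

We measure distances between triples using the points $[1:e_1:e_2:e_3]\in\mathbb{CP}^3$. Define
$$\Gamma=\{e_2=-3,\ e_3=-e_1/3,\ d\in\overline{\mathbb H}\cup\{\infty\}\},$$
which is the curve $x=0$, $y=1$. Set
$$\phi_k=\arctan q_k,\qquad A=\prod_k\frac{q_k-i}{q_k+i},\qquad h=\sum_k{\rm Im}\,\phi_k=-\tfrac12\ln|A|.$$
On $\Gamma$ we have $u_k=8q_k/(1-3q_k^2)$, so $F$ doubles every $\phi_k$. Also $A=(d-i)/(d+i)$ there, and $|A'|=|A|^2$.

The only singularity of $F$ on $\Gamma$ is the *resonance* $(0,\sqrt3,-\sqrt3)$. There $F_0$ is indeterminate, while $F_1$ and $F_2$ are regular.

A triple in the closure of $\mathbb H^3$ is *near* $\Gamma$ if its distance from $\Gamma$ is at most a small constant $\varepsilon_0$. Below, $C$ denotes constants independent of $E$ and of the number of steps. For small $\varepsilon_0$ the following hold near $\Gamma$.

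**(G1)** Where $|A|\ge1/100$, the variables $(x,y,d)$ are holomorphic coordinates, with $y$ close to 1 and $d=\infty$ allowed. They are real on real triples, so $|{\rm Im}\,x|+|{\rm Im}\,y|\le Ch$. The distance from $\Gamma$ is comparable to $|x|+|y-1|$.

**(G2)** If $q'$ is also near $\Gamma$, then $\big||A'|-|A|^2\big|\le1/100$. Away from the resonance this is continuity. Close to it, $F_1$ and $F_2$ force $q'$ to be close to the resonance too. When both points lie in the chart, (6) gives the root $y'$ close to 1, since the other solution of (7) is close to $-3$.

**(G3)** The triples with $|A|\le1/2$ form a compact subset of $\mathbb H^3$. Their orbits converge uniformly, and doubly exponentially, to points $(M,M,M)$. Here $M$ is continuous and equals $i$ on $\Gamma$. Indeed, boundedly many steps bring such a triple close to $(i,i,i)$, where (2) shows that $w_\pm'$ and $d'-d$ are quadratic in $w_\pm$.

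## III. The energy spectrum

**Theorem 1.** *For every flux and all $t,T>0$, the spectrum of $H$ on any infinite 3-simplex lattice has zero Lebesgue measure. In particular, it contains no interval, and $H$ has no absolutely continuous spectrum.*

### A. Escaping energies

Discard the countably many real energies that are eigenvalues of some $\tilde H_n$, or zeros of some $q_k$, $u_k$ or $u_k+4q_k$ at some step. A remaining energy *escapes* if, for some $n$, the three $q_k^{(n)}$ have the same sign. Let $\Sigma$ be the set of remaining energies that do not escape.

An escaping energy lies outside the essential spectrum. Up to a finite-rank term at a free corner, $H=\bigoplus\tilde H_n+TBB^\dagger$, where $B$ now runs over all links between $n$-blocks. By the Woodbury identity, this operator minus $E$ is invertible whenever $B^\dagger(\bigoplus Q_n)B$ is. The latter is definite, with
$$\|[B^\dagger(\textstyle\bigoplus Q_n)B]^{-1}\|\le(2\min_k|q_k^{(n)}|)^{-1}.\tag{8}$$
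It therefore suffices to prove $|\Sigma|=0$.

Let $\omega_E$ be harmonic measure on $\mathbb R$ seen from $E\in\mathbb H$, and put $\gamma(E)=\omega_E(\mathbb R\setminus\Sigma)$. We first show that small $\gamma$ forces orbits onto $\Gamma$, up to scale. We then show that they cannot remain there.

### B. Surviving orbits approach the invariant curve

Define
$$R=\frac{q_0q_1q_2}{u_0u_1u_2}.$$
On $\mathbb H^3$ this function omits $(-\infty,0]$. To see this, order the arguments of the $q_k$ as $\beta_0\le\beta_1\le\beta_2$. The argument of a sum lies between those of its terms, so $|\arg R|\le\beta_2-\beta_0<\pi$.

**Lemma 1.** *There is a function $\kappa(\lambda)\to0$, as $\lambda\to\infty$, with the following property. If $E\in\Sigma$ and $R(q^{(n)})<-\lambda$, then $\min_{k\ne l}|1+q_k/q_l|\le\kappa(\lambda)/\lambda$.*

*Proof.* Otherwise there is a sequence of non-escaping triples with $R\to-\infty$ and $|R|\min|1+q_k/q_l|$ bounded below. We have $1/R=\prod_k(1+q_{k+1}/q_k)$. After scaling, permuting and passing to a subsequence, we may thus assume $q_1=1$, $q_2\to-1$ and $q_0\to c\in\mathbb R\cup\{\infty\}$. For $c\ne\pm1$,
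$$Ru_0\to-c/(c^2-1).$$
This excludes $c=0$ and $c=\infty$.

Suppose $c\notin\{0,\pm1,\infty\}$. Then $F_0\sim3u_0/4\to0$, and
$$1/F_1+1/F_2\to8c/[3(c^2-1)].$$
Since $R<0$, these two quantities have the same sign.

Use the variables $q_0$, $p_1=1/q_1$, $p_2=1/q_2$. At points with $q_0=0$ and $p_1+p_2\neq0$, the map is continuous and locally preserves the sign of $q_0$. At such points it multiplies $p_1+p_2$ by $5/3$ and $p_1-p_2$ by $-1$. After boundedly many steps all three signs agree, which is a contradiction.

If $c=\pm1$, symmetry lets us assume $q\to(1,1,-1)$. Then $R\sim-1/(2u_0u_1)$, so $u_0$ and $u_1$ have the same sign. We have $F_0\sim3u_0/4$, $F_1\sim3u_1/4$ and $F_2\to3$. The next triple is asymptotic to $(3F_0,\,3F_1,\,\tfrac34(F_0+F_1))$, and again the orbit escapes. ∎

**Lemma 2.** *Suppose $\gamma(E_j)\to0$ and $q^{(n_j)}(E_j)\to q\in\mathbb H^3$. Then $q\in y\Gamma$ for some $y>0$. Moreover, the functions*
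$$\ln\Big(\!-\frac{e_2}{3y^2}\Big),\qquad \ln\Big(\!-\frac{3e_3}{y^2e_1}\Big),$$
*evaluated on $q^{(n_j)}(\cdot)$, tend to zero in the Hardy norm $H^2(\omega_{E_j})$.*

*Proof.* Evaluate all functions at step $n_j$. Put $\omega_j=\omega_{E_j}$ and $p_j(\lambda)=\omega_j(R<-\lambda)$.

We use Löwner's lemma: if $g$ maps $\mathbb H$ into a half-plane, the set where $g$ has boundary values in an interval $I$ of the boundary line has $\omega_E$-measure at most the harmonic measure of $I$ seen from $g(E)$. Applied to $\sqrt{q_k/q_l}$, it gives $\omega_j(|1+q_k/q_l|\le r)\le C_qr$. Lemma 1 then yields
$$\limsup_j\lambda p_j(\lambda)\le C_q\kappa(\lambda).\tag{9}$$

For $0\le\lambda_0<\lambda$, consider
$$L(w)=\lambda|\arg(w+\lambda)|-\lambda_0|\arg(w+\lambda_0)|.$$
It is bounded and subharmonic on $\mathbb C\setminus(-\infty,0]$. Indeed, it is harmonic off the positive axis, and at $r>0$ its normal derivative jumps by $2\lambda/(r+\lambda)-2\lambda_0/(r+\lambda_0)>0$. Therefore
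$$L(R(E_j))\le\pi\lambda p_j(\lambda)-\pi\lambda_0p_j(\lambda_0).$$
Let $j\to\infty$ and then $\lambda\to\infty$, using (9).

- The choice $\lambda_0=0$ gives ${\rm Im}\,R(q)=0$, so $R(q)>0$.
- Every $\lambda_0>0$ then gives $p_j(\lambda_0)\to0$.
- Löwner's lemma for $\sqrt R$ gives $\omega_j(-\lambda_0\le R\le0)\le C_q\sqrt{\lambda_0}$.

Hence $\omega_j(R\le0)\to0$.

On $\Sigma$, a triple with $R>0$ has the form $\pm(a_1,a_2,-a_3)$, where all $a_l>0$ and $a_3$ lies between $a_1$ and $a_2$. Both $e_1$ and $\sum1/q_k$ then have the sign of the majority. Thus the bounded harmonic functions
$$\arg e_2=\sum\arg q_k+\arg\sum q_k^{-1},\qquad \arg(e_3/e_1)=\sum\arg q_k-\arg e_1$$
equal $\pi$ at such energies. They therefore tend to $\pi$ in $L^2(\omega_j)$.

Harmonic conjugation is an $L^2$ isometry modulo constants. So $\ln(-e_2/a)$ and $\ln(-e_3/(be_1))$ tend to zero in $H^2(\omega_j)$, where $a=-e_2(q)>0$ and $b=-e_3(q)/e_1(q)>0$.

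The same argument at step $n_j+1$ shows that $e_2'$ tends in measure to a constant $-a'$. By (a), $e_1$ has under $\omega_j$ the Cauchy law $\omega_{e_1(E_j)}$, whose limit has a positive density. Consequently $e_2'=-a'$ on the family $(e_1,e_2,e_3)=(s,-a,-bs)$, for almost every real $s$.

As $s\to0$, one root is asymptotic to $bs/a$, the others tend to $\pm\sqrt a$, and (3) gives $q'\to(0,-\sqrt a,\sqrt a)$. As $s\to\infty$, the roots tend to $(\infty,\sqrt b,-\sqrt b)$, and $q'\to(0,3\sqrt b,-3\sqrt b)$. Hence $a=a'=9b$, and we take $y^2=a/3$. ∎

### C. Orbits near the invariant curve

**Lemma 3.** *Let $q^{(n_0)},\dots,q^{(N)}\in\mathbb H^3$ be an orbit segment near $\Gamma$, with $N>n_0$ and $|A_n|\ge1/2$ for $n<N$. Then*
$$h_{n+l}\ge\tfrac35(1.1)^l\,h_n\qquad(n_0\le n\le n+l\le N),\tag{10}$$
$$\sum_{n=n_0}^{N-1}|x_n+x_{n+1}|^2\le5\ln|y_{n_0}/y_N|+C(h_{N-1}^2+|x_N|^2).\tag{11}$$

*Proof.* Let $\ell=\sum_kc_k\,{\rm Im}\,\phi_k$, where $c_k=3/5$ if $|q_k|<1$ and $c_k=1$ otherwise. Since $3h/5\le\ell\le h$, it suffices for (10) to show $\ell'\ge1.1\,\ell$. By compactness, we need only check this along sequences converging to a point of $\Gamma$ with $|A|\ge1/2$.

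At a non-real limit, $h'/h\to2$ by continuity. For real limits, differentiate (3) on $\Gamma$. With $\{j,k,l\}=\{0,1,2\}$, this gives
$$\partial\phi_j'/\partial\phi_j=\tfrac43\cos^2\phi_j,\qquad \partial\phi_j'/\partial\phi_k=\tfrac43\cos^2\phi_l .$$
Every column sums to 2, so $h'/h\to2$ at real non-resonant limits as well. In both cases $\liminf\ell'/\ell\ge6/5$.

At the resonance, drop the nonnegative term ${\rm Im}\,\phi_0'$. The two regular components give
$$\ell'\ge(\tfrac23+o(1))\,{\rm Im}\,\phi_0+(\tfrac53+o(1))\,{\rm Im}(\phi_1+\phi_2)\ge(\tfrac{10}9+o(1))\,\ell .$$
This proves (10).

Put $\sigma=x+x'$. Equation (7) gives
$$\ln(y/y')=\big(\tfrac14+O(\varepsilon_0)\big)\sigma^2.\tag{12}$$
Taking real parts, $|\sigma|^2/5\le\ln|y/y'|+({\rm Im}\,\sigma)^2/2$. Summing this and using (G1) and (10) proves (11). ∎

For $\delta>0$ and an integer $n_0$, define the open set
$$O=\{E\in\mathbb H:\ \gamma(E)<\delta,\ |m(E)-i|<\delta,\ {\rm dist}(q^{(n_0)}(E),\Gamma)<\delta\}.$$

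**Lemma 4.** *If $\delta$ is small enough, the following holds for every $n_0$ and $E\in O$. If all $q^{(n)}(E)$ with $n\ge n_0$ lie within $\varepsilon_0$ of $\Gamma$, then they all lie within $\varepsilon_0/2$.*

*Proof.* Take any sequence of such orbits with $\delta\to0$. We show that their maximal distance from $\Gamma$ tends to zero.

*Step 1: every non-real limit point $q$ of these orbits lies on $\Gamma$.* If $q\in\mathbb H^3$, Lemma 2 gives $q\in y\Gamma$. By (G3) and scaling, $m\to iy$, so $y=1$.

In general, $F$ is continuous at non-real points near $\Gamma$, because the indeterminacy $q_0=u_0=0$ forces the triple to be real. By (10) and (G3), some iterate of $q$ lies in $\mathbb H^3$, hence on $\Gamma$, and the earlier iterates are non-real. By backward induction we may assume $q'\in\Gamma$ and $|A(q)|\ge1/2$.

If $x=0$, then $y=y'=1$ and we are done. Otherwise, put $x'=0$ and $y'=1$ in (7) and in the quotient of the two equations (6). This gives
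$$y=1+x^2/4+O(x^4),\qquad d=x/2+O(x^3),$$
as power series with real coefficients. Therefore
$$q=(0,\sqrt3,-\sqrt3)+(\tfrac56,\tfrac13,\tfrac13)\,x+O(x^2),$$
again with real coefficients. All three ${\rm Im}\,q_k$ are positive multiples of ${\rm Im}\,x$. Since $q$ is non-real, it lies in $\mathbb H^3$, and the first case applies.

*Step 2: $x_n+x_{n+1}$ and $y_n-1$ tend to zero.* By Step 1, we can choose $h_*\to0$ so slowly that all orbit points with $h\ge h_*$ tend uniformly to $\Gamma$. Let $N\ge n_0$ be the first index with $h_N\ge2h_*$. By (10) and (G2), all later points have $h\ge h_*$. Only the indices $n_0\le n<N$ remain.

We have $x_N\to0$ and $y_{n_0},y_N\to1$. So (11) gives $\sum_{n_0\le n<N}|x_n+x_{n+1}|^2\to0$. By (12), $y_n\to1$ uniformly on this range.

*Step 3: $x_n$ tends to zero.* Suppose $|x_{n_1}|\ge2c$ for some $n_1<N$, with $c>0$ fixed. Let $n_1,\dots,n_2$ be the maximal run starting at $n_1$ on which $|x_n|\ge c$. Then $n_2<N$.

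On this run $y-y'\to0$ and $|D|\le C(1+|d|^2)$, so (6) forces $d\to0$ uniformly. Equations (4) and (6) then give $d'/d\to3$ and $|x+x'|\le C_c|d|$. The total change of $|x_n|$ from $n_1$ to $n_2+1$ is thus $O(|d_{n_2}|)\to0$. But this change is at least $c$, a contradiction. ∎

### D. Proof of Theorem 1

Assume $|\Sigma|>0$.

*Choice of a domain.* By Fatou's theorem and boundary uniqueness, there is $E_0\in\Sigma$ such that, as $\eta\to0$,
$$\gamma(E_0+i\eta)\to0,\qquad m(E_0+i\eta)\to m_0\ne0,\infty .$$
The function $\pi^{-1}\sum_k\arg q_k^{(n)}$ is the Poisson integral of the number of negative $q_k^{(n)}$, which is 1 or 2 on $\Sigma$. Letting $n\to\infty$ gives
$$1-\gamma\le(3/\pi)\arg m\le2+\gamma ,$$
so $m_0\in\mathbb H$.

Apply Lemma 2 at $E_j=E_0+i\eta_j$, with $\eta_j\to0$ and $n_j$ any sufficiently large integers. It shows $m_0=iy$. Rescale all triples so that $y=1$. The two Hardy norms in Lemma 2 then tend to zero uniformly in all large $n_j$. Letting the step number tend to infinity at fixed $j$, the norm of $\ln(-m^2)$ tends to zero as well.

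Fix a small $\delta$ as in Lemma 4. Apply Doob's maximal inequality to these three logarithms and to $\gamma$. We obtain a point $E_*=E_j$ and an integer $n_0$ such that:

1. With probability at least $1/2$, Brownian motion from $E_*$ stays in $O$ until it reaches the real axis, and it arrives in $\Sigma$.
2. All $q^{(n)}(E_*)$ with $n\ge n_0$ lie within $\delta$ of $(i,i,i)$.
3. $J(q^{(n_0)}(E_*))\neq0$. By (c), this only excludes countably many $\eta_j$.

Let $\Omega$ be the component of $O$ containing $E_*$. The function $\sup_{n\ge n_0}{\rm dist}(q^{(n)}(E),\Gamma)$ is continuous by (b). It is small at $E_*$, and by Lemma 4 it takes no value in $(\varepsilon_0/2,\varepsilon_0]$ on $\Omega$. Hence, **for every $E\in\Omega$, the whole orbit from step $n_0$ is near $\Gamma$.**

*A subharmonic function.* We want to sum $\ln|x_{n+1}/x_n|$ along the orbit. The coordinate $x$ is singular at the limit $(m,m,m)$, so the late terms must be replaced.

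For a large constant $K$, define
$$\psi_1=\ln|x'/x|+{\rm Im}(x/y)+K|x+x'|^2|2A|^8\qquad(|A|>1/5),$$
$$\psi_2={\rm Re}\,g+\tfrac12K|g|^2,\qquad g=\frac{J}{d\,\mu\,(d+\mu)}\qquad(|A|<3/5).$$
Here $\mu$ is the square root of $e_2/3$ close to $i$.

Evaluated on $q^{(n)}(E)$, both functions are subharmonic in $E\in\Omega$ where defined. For $\psi_1$, note that $x$ and $x'$ are holomorphic by (G1) and (G2). The ratio $x'/x$ has no pole, since by (5) it equals 1 when $x=0$ and $d\in\mathbb H$.

On the overlap, $\mu=iy+O(x)$ and $\nu_\pm=\pm2iyd+O(x)$. Equation (5) therefore gives
$$\frac{x'}x=1-\frac xd+O(x^2),\qquad g=\frac{x}{iy}-\frac xd+O(x^2).$$
Thus $\ln|x'/x|+{\rm Im}(x/y)={\rm Re}\,g+O(|x|^2)$.

Up to factors $1+O(\varepsilon_0)$, we also have $|x+x'|=2|x|$ and $|g|=2|xA|/|1+A|$. The two terms containing $K$ then compare as follows.

| | term in $\psi_1$ | term in $\psi_2$ |
|---|---|---|
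| $\lvert A\rvert=1/2$ | $4K\lvert x\rvert^2$ | at most $2K\lvert x\rvert^2$ |
| $\lvert A\rvert=1/4$ | $K\lvert x\rvert^2/64$ | at least $2K\lvert x\rvert^2/25$ |

For large $K$, therefore, $\psi_1\ge\psi_2$ in a neighbourhood of $|A|=1/2$, and $\psi_2\ge\psi_1$ in a neighbourhood of $|A|=1/4$. So the function
$$\psi=\begin{cases}\psi_1,&|A|\ge1/2,\\ \max(\psi_1,\psi_2),&1/4<|A|<1/2,\\ \psi_2,&|A|\le1/4\end{cases}$$
is subharmonic in $E$ at every step $n\ge n_0$. Put
$$\Upsilon(E)=\ln\Big|\frac{J_{n_0}}{(d_{n_0}+i)^2}\Big|+\sum_{n\ge n_0}\psi_n .$$
By (G3), the tail of the series converges locally uniformly. Thus $\Upsilon$ is subharmonic on $\Omega$. By properties 2 and 3, $\Upsilon(E_*)$ is finite.

*The contradiction.* Let $N=N(E)$ be the first index $n\ge n_0$ with $|A_n|<1/2$. By (G3), the terms with $n\ge N$ have a uniformly bounded sum.

If $N>n_0$, the first term of $\Upsilon$ is at most $\ln|x_{n_0}|+C$. The logarithms in $\psi_1$ telescope to $\ln|x_N/x_{n_0}|$. The terms ${\rm Im}(x_n/y_n)$ have a bounded sum by (G1) and (10), and the terms containing $K$ have a bounded sum by (11). Finally, $|A_N|\ge1/5$ by (G2), so $|x_N|\le C|J_N|$. We conclude that
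$$\Upsilon(E)\le C+\ln|J(q^{(N)}(E))|\qquad(E\in\Omega).\tag{13}$$
For $N=n_0$ this bound is immediate.

The triples $q^{(N)}$ lie in a fixed compact subset of $\mathbb H^3$. Hence $\Upsilon$ is bounded above. By Lemma 2, it tends to $-\infty$ along every sequence in $\Omega$ on which $\gamma\to0$.

Along almost every Brownian path that arrives in $\Sigma$, we have $\gamma\to0$. By property 1, with probability at least $1/2$ the path stays in $\Omega$ and $\Upsilon\to-\infty$ along it. Apply the submean inequality at the exit times from a compact exhaustion of $\Omega$. Since $\Upsilon$ is bounded above, Fatou's lemma gives $\Upsilon(E_*)=-\infty$. This contradiction shows $|\Sigma|=0$. ∎

*The Sierpinski gasket.* Theorem 1 also holds for the gasket with hopping $te^{i\theta}$ counterclockwise around every upright elementary triangle. Let $Q_n$ be the Schur complement of $E-H_n$ onto the corners, with $E$ replaced by $E/2$ at the corner sites. These matrices glue according to (2), and (a)–(c) hold for the same reasons as before. If $Q_n$ is definite and $E$ is not an eigenvalue of a block's interior, the Schur complement onto the junctions is invertible. The rest of the proof uses nothing else.

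## IV. Transmission through finite blocks

Attach semi-infinite periodic leads to two corners of $V_n$, and let $\mathcal T_n(E)$ be the transmission coefficient.

**Corollary.** *For almost every real $E$ there is $c(E)>0$ such that $t_n$ and $\mathcal T_n(E)$ are $O(e^{-c2^n})$. Consequently $\int\mathcal T_n\,dE\to0$.*

*Proof.* Almost every $E$ escapes at some step. The bound (8) at that step applies to every larger block, so $(\tilde H_n-E)^{-1}$ is bounded uniformly for large $n$. These resolvents can therefore be approximated by polynomials of degree $l$ in $\tilde H_n$ with error $O(e^{-cl})$.

The corners are $2^{n+1}-1$ bonds apart. Hence $w_\pm=O(e^{-c2^n})$ and $d_n\to m(E)$.

Exclude the countably many energies with $m(E)=\pm1$. By (1), $t_n=O(e^{-c2^n})$ and $\epsilon_n$ tends to a finite limit different from $E$. Within the band of the leads, the matrix $E-H_n^{\rm eff}$ minus the lead self-energies thus tends to an invertible diagonal matrix. The transmission is proportional to the squared modulus of an off-diagonal element of its inverse, which gives the bound. The integral tends to zero by dominated convergence. ∎

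The following heuristic, which is not used in any proof, suggests why computations see a band. Near the real part of $\Gamma$, Eq. (5) gives $1/x'\approx1/x+1/d$. For $t=T$ and $2f\notin\mathbb Z$, the initial $x$ is of order $E$. A typical orbit should then need about $1/|E|$ steps to leave the curve. The gaps would appear only at system sizes exponentially large in $1/|E|$. This agrees with Wang's observation [6] that the number of states with a large localization length falls only as a power of its logarithm.

## V. Extended states at $E=0$ and their cycles

**Theorem 2.** *Let $t=T$, $E=0$ and $2f\notin\mathbb Z$. Put $\alpha=\tfrac12-\tfrac f3$. Then, for all $n\ge0$,*
$$q_k^{(n)}=\tan(\pi f)\,\tan\!\big(2^n\pi\alpha-k\pi/3\big).\tag{14}$$
*Whenever $H_n^{\rm eff}$ is finite,*
$$|t_n|=|\epsilon_n+te^{2\pi if}|\ge t\,|\sin2\pi f| .$$
*If $\alpha=p/(2^ab)$ in lowest terms, with $b$ odd, the orbit becomes periodic exactly at step $a$. Its period is the least $r\ge1$ with $2^r\equiv1\pmod b$. For irrational $f$ it never becomes periodic.*

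*Proof.* Put $\beta=\theta+2\pi k/3$. Equation (1) gives
$$q_k^{(0)}=\frac{2\cos\beta+1}{2\cos\beta-1}=\tan\frac{3\beta}2\,\cot\frac\beta2 ,$$
which is (14) for $n=0$.

On triples of this form $F$ doubles the angles, and the exchange $k\to-k$ in (3) restores their order. The resonance causes no ambiguity. If $q_k$ and $u_k$ both vanish at $E=0$, then by (a) their reciprocals have residues of the same sign, so $F_k$ vanishes there too. This proves (14).

The ordered triple determines $2^n\alpha$ modulo 1, and conversely. The statements about periods follow.

The points $z_\pm$ of a triple are characterized by the numbers $(q_k-z_+)/(q_k-z_-)$ being the three cube roots of one number. They are therefore covariant under Möbius maps. For (14) they are $\pm i\tan\pi f$. The map $q\mapsto t(q+1)/(q-1)$ sends $Q_n$ to $H_n^{\rm eff}$, and sends these points to $-te^{\pm2\pi if}$. The identity $W=(d-z_+)(d-z_-)$, applied to $H_n^{\rm eff}$, gives the formula for $|t_n|$. ∎

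The hopping never decays, so $E=0$ is extended in the sense of Ref. [7].

Take $f=j/2^s$ with $j$ odd and $s\ge2$. Then $a=s$, while $b=1$ if 3 divides $j$ and $b=3$ otherwise. The cycle starts at step $s$ and has length one or two accordingly. This is the pattern $(2,2,1)$ reported in Ref. [7].

Longer cycles occur as well. The flux $f=3/7$ gives period 3, and $f=1/5$ gives period 4. In general, $f=\tfrac32-3/(2^r-1)$ gives period $r$ for every $r\ge3$.

The distinction between one- and two-cycles depends on the gauge. Replacing $f$ by $f+1$ changes the flux through every face by an integer, so it is a gauge transformation. Yet $f=1/4$ gives a two-cycle and $f=9/4$ gives a one-cycle. The gauge-invariant object is the unordered triple. For fixed $\tan\pi f$ and $n\ge1$, it depends only on $2^nf$ modulo 1, and it reaches a fixed point at every dyadic flux covered by Theorem 2.

## VI. Conclusion

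In the isotropic 3-simplex model, magnetic flux produces extended states but no band. The spectrum has zero measure at every flux, and large samples are insulating at almost every energy. At $E=0$ the renormalization is exactly the doubling map, which accounts for the observed cycles.

Our argument relies on threefold rotational symmetry, so it does not cover the anisotropic model of Ref. [7]. It also leaves open how the spectrum divides between point and singular continuous parts.

## References

1. E. Domany, S. Alexander, D. Bensimon and L. P. Kadanoff, Phys. Rev. B **28**, 3110 (1983).
2. A. Teplyaev, J. Funct. Anal. **159**, 537 (1998).
3. R. Grigorchuk and Z. Šunić, *Schreier spectrum of the Hanoi Towers group on three pegs*, arXiv:0711.0068.
4. J. R. Banavar, L. Kadanoff and A. M. M. Pruisken, Phys. Rev. B **31**, 1388 (1985); J. M. Ghez, Y. Y. Wang, R. Rammal, B. Pannetier and J. Bellissard, Solid State Commun. **64**, 1291 (1987).
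5. J. P. Chen and R. Guo, *Spectral decimation of the magnetic Laplacian on the Sierpinski gasket*, arXiv:1909.05662.
6. X. R. Wang, Phys. Rev. B **53**, 12035 (1996).
7. A. Chakrabarti, *Extended electron states and magneto-transport in a 3-simplex fractal*, arXiv:cond-mat/0506563.
8. S. K. Maiti and A. Chakrabarti, arXiv:1106.0215.
9. A. Nandy, B. Pal and A. Chakrabarti, arXiv:1501.01131.
10. C. Sabot, *Spectral properties of self-similar lattices and iteration of rational maps*, arXiv:math-ph/0201040.
11. S. Kotani, in *Stochastic Analysis*, edited by K. Itô (North-Holland, 1984), p. 225; C. Remling, Ann. of Math. **174**, 125 (2011).
12. J. B. Garnett, *Bounded Analytic Functions* (Springer, 2007); R. F. Bass, *Probabilistic Techniques in Analysis* (Springer, 1995).
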